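\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bU}{\mathbb U}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\tW}{\widetilde W}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
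\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Recovering extremal neighborhoods from their flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hacking, Tevelev, and Urz\'ua that an extremal neighborhood of type $k1A$ or $k2A$ with $b_2(X_s)=1$, together with its flip, is pulled back from an explicit universal family. We begin with the flip rather than with the neighborhood. The Morse lemma puts the flip in normal form, and a Newton polygon estimate shows that its classifying map lifts to the base of the universal family. The two types are treated at once. We use neither the classification of their hyperplane sections nor any versality theorem.
\end{abstract}

\maketitle

\section{Introduction}

Semistable extremal neighborhoods were analyzed by Koll\'ar, Mori, and Prokhorov \cite{M88,KM92,M02,MP11}. Hacking, Tevelev, and Urz\'ua \cite{HTU17} assembled those which matter for moduli of surfaces into universal families. Our purpose is to give a simpler proof of their theorem.

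We work over $\bC$, and germs are analytic. Let
$$f\colon (C\subset\X)\to(Q\in\Y)$$
be an \emph{extremal neighborhood}. Thus $\X$ is the germ of a terminal $3$-fold along the irreducible curve $C=f^{-1}(Q)$, the germ $\Y$ is normal, $f$ is proper and birational, and $K_\X\cdot C<0$. It is \emph{flipping} if it contracts only $C$, and \emph{divisorial} if it contracts a divisor onto a curve. In the first case its \emph{flip} is the small modification $f^+\colon(C^+\subset\X^+)\to(Q\in\Y)$ with $K_{\X^+}$ relatively ample.

A general $D\in|-K_\X|$ and its image $D_\Y$ have Du Val singularities \cite[Th.~1.7]{KM92}. The neighborhood has type $k1A$ (resp.\ $k2A$) when $D_\Y$ is of type $A$ and $D$ has one (resp.\ two) singular points. From this definition we retain only that $Q\in D_\Y$ is an $A_n$ singularity with $n\ge1$. A general element $t$ of the maximal ideal of $\cO_{\Y,Q}$ turns $\X$ and $\Y$ into families of surfaces, with special fibers $X$, $Y$ and nearby fibers $X_s$, $Y_s$. As in \cite{HTU17}, we assume that $b_2(X_s)=1$.

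We call a four-tuple of integers $(a_1,m_1,a_2,m_2)$ \emph{admissible} if
$$m_1\ge1,\quad m_2\ge0,\quad \gcd(a_i,m_i)=1,\quad \delta:=-a_1m_2-a_2m_1>0.$$
Put $v_1=(1,0)$, $v_2=(\delta,1)$, and $v_{k+1}=\delta v_k-v_{k-1}$. Let $\Sigma$ be the fan formed by the cones $\langle v_k,v_{k+1}\rangle$ and their reflections in the diagonal, where $k=1$ if $\delta=1$ and $k\ge1$ otherwise. It defines a toric surface $M$, locally of finite type, and a toric birational morphism $p\colon M\to\bA^2$. Both depend only on $\delta$.

\begin{theorem}[{\cite[Th.~1.1]{HTU17}}]\label{main}
Each admissible four-tuple determines flat families of irreducible surfaces
$$\bU\to M,\qquad \bY\to\bA^2,\qquad \bX^+\to\bA^2$$
and projective birational morphisms
$$\pi\colon\bU\to\bY\times_{\bA^2}M,\qquad \pi^+\colon\bX^+\to\bY$$
with the following property.

An extremal neighborhood $f$ of type $k1A$ or $k2A$ with $b_2(X_s)=1$ has an associated admissible four-tuple. For this four-tuple there is a morphism $g\colon(0\in\bA^1_t)\to M$ with $p(g(0))=0$ such that $f$ is the pullback of $\pi$ by $g$. If $f$ is flipping, then $f^+$ is the pullback of $\pi^+$ by $p\circ g$.
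\end{theorem}

Here pullbacks are taken as germs over the vertex $0\in\bY$. We will see that one can take $p(g(t))=(t^{\alpha_1},t^{\alpha_2})$, and that $f$ is divisorial exactly when $m_2=0$. Our four-tuple is the primed four-tuple of \cite{HTU17}, except that we do not reduce $a_i$ modulo $m_i$, so that it also records $\delta$.

\begin{example}
The four-tuple $(2,5,-2,3)$ has $\delta=4$ and gives the family of \cite[Ex.~1.2]{HTU17}. By Remark~\ref{fibers}, the exponents $\alpha=(5,1)$ give a special fiber $X$ with points of indices $5$ and $23$, while $\alpha=(4,1)$ gives a single point of index $23$. The vector $\alpha=(3,1)$ lies outside the fan. Proposition~\ref{inequality} explains directly why it cannot occur.
\end{example}

The proof in \cite{HTU17}, which is the only one we know of, starts from $X$. It quotes the classification of $X$ from \cite{M02,MP11} and excludes the non-normal case by computing $K^2$. It then matches $k1A$ surfaces with $k2A$ surfaces using continued fractions and the equations of the exceptional curves. Finally it glues the deformations of the $k2A$ surfaces and proves that the result is versal.

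We do not examine $X$ at all. In Section~\ref{s2} we observe that the special fiber of $\X^+$ is always toric, and we obtain the equations of $\X^+$ from the Morse lemma. We then deduce from the terminality of $\X$ that
$$q(\alpha):=\alpha_1^2-\delta\alpha_1\alpha_2+\alpha_2^2>0.$$
In \cite[Cor.~3.23]{HTU17} this inequality is a consequence of the theorem. Proving it first is what allows the shortcut, because it says precisely that $g$ exists. In Section~\ref{s3} we define $\bU$ by a single relative $\Proj$, so nothing has to be glued. The theorem follows because $\X$ and $g^*\bU$ have the same anticanonical algebra. The price is that the existence of the flip is an input for us, whereas \cite{M02,HTU17} recover it from their construction.

The equations \eqref{W} and \eqref{chart}, the recursion \eqref{exchange}, and the surface $M$ are due to Mori \cite{M02} and to \cite{HTU17}. For flips as quotients by a one-dimensional group, and for their graded rings, see \cite{B99,BR13,D22}. Proposition~\ref{toric} combines standard arguments from \cite[\S2]{MP11} and \cite[\S3]{KSB88}. Lemma~\ref{codim} uses a rank two computation from \cite{BFZ05} and the comparison of cluster charts up to codimension two from \cite{GHK15}. The divisibility property used in Proposition~\ref{inequality} is familiar from \cite{SZ04,LLZ14}. Stern \cite{S22} has studied anticanonical models of $\X^+$ beyond the terminal range.

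\section{Extremal neighborhoods and their flips}\label{s2}

\subsection{The model flip}\label{model}

Fix an admissible four-tuple and put
$$\Lambda=(\bZ e_1\oplus\bZ e_2)/(m_1e_1-m_2e_2),\quad \kappa=a_1e_1+a_2e_2,\quad\Gamma=\Hom(\Lambda,\bG_m).$$
The group $\Lambda$ has rank one. We set $\deg e_1=-m_2$ and $\deg e_2=-m_1$, so that $\deg\kappa=\delta$. The group $\Lambda/\bZ\kappa$ has order $\delta$. It is generated by each $e_i$, because $\gcd(a_i,m_i)=1$.

Let $\Gamma$ act on $W=\bA^5_{x_1,x_2,y_1,y_2,z}$ so that $x_i,y_i,z$ have characters $e_i,-e_i,\kappa$. The equations
\begin{equation}\label{W}
x_1y_1=z^{m_1}x_2^\delta+u_1,\qquad x_2y_2=z^{m_2}x_1^\delta+u_2
\end{equation}
define an invariant morphism $W\to\bA^2_{u_1,u_2}$. Write
$$W^\circ=W\setminus(x_1=x_2=0),\qquad \bY=\Spec\cO(W)^\Gamma.$$
Let $\bX^+$ be the geometric invariant theory quotient of $W$ for the character $-\kappa$, with its projective morphism $\pi^+$ to $\bY$. It is covered by $U_1=(x_2\ne0)/\Gamma$ and, if $m_2>0$, by $U_2=(x_1\neq0)/\Gamma$. Setting $x_{3-i}=1$ gives
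$$U_i=(\xi_i\eta_i=\zeta_i^{m_i}+u_i)\subset\bA^3/\tfrac1{m_i}(1,-1,a_i)\times\bA^2_{u_1,u_2}.$$
The charts are glued by $\xi_1^{m_1}=\xi_2^{-m_2}$ and $\zeta_1\xi_1^{-a_1}=\zeta_2\xi_2^{-a_2}$.

If $m_2>0$, the signs of the degrees show that $\pi^+$ contracts the curve $(y_1=y_2=z=0)\simeq\bP^1$ to $0$ and is an isomorphism over $\bY\setminus\{0\}$. If $m_2=0$, then $a_2=-1$, $\delta=m_1$, and $\bY=U_1=\bX^+$, with
\begin{equation}\label{blowup}
\xi_1=x_1,\quad\eta_1=y_1,\quad\zeta_1=x_2z,\quad\xi_1^\delta+u_2=x_2y_2.
\end{equation}

A subscript $S$ denotes base change by a morphism $S\to\bA^2$. For $\alpha\in\bZ^2_{>0}$, a subscript $\alpha$ denotes base change by $t\mapsto(t^{\alpha_1},t^{\alpha_2})$.

\begin{lemma}\label{basic}
The morphism $W^\circ\to\bA^2$ is flat with normal irreducible fibers. The families $\bY$ and $\bX^+$ are flat, and their fibers are irreducible surfaces. Each $\bY_\alpha$ is normal.
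\end{lemma}

\begin{proof}
A fiber of $W^\circ$ is covered by two overlapping hypersurfaces of the form $xy=h(z,x')$, with $x'$ invertible and $h\ne0$. These are normal and irreducible. Since $W\setminus W^\circ=\bA^3$, all fibers of $W\to\bA^2$ have dimension $3$, so this map is flat. Taking invariants preserves flatness and commutes with base change, and $W\setminus W^\circ$ maps to $0\in\bY$. This gives the second claim.

Finally, $W_\alpha$ is a complete intersection and $W^\circ_\alpha$ is normal. The Jacobian of \eqref{W} in $x_1,x_2$ does not vanish identically on $W_\alpha\setminus W^\circ_\alpha$. So $W_\alpha$ and its quotient are normal.
\end{proof}

\subsection{The special fiber of the flip}

For the rest of this section $f$ is as in Theorem~\ref{main}. We use the following general results.

\begin{enumerate}
\item[(A)] If $f$ is flipping, its flip exists and is terminal \cite[Th.~0.4.1]{M88}. If $f$ is divisorial, then $\Y$ is terminal \cite[Th.~3.1]{MP11}. In both cases $\Y$ is smooth away from $Q$, and it has rational singularities by Kawamata--Viehweg vanishing.
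\item[(B)] Let $D$ be a klt divisor, Cartier in codimension two, on a normal variety $Z$. Suppose that $K_Z+D$ and an effective divisor $H\not\supset D$ are $\bQ$-Cartier. Then $(Z,D+H)$ is log canonical near $D$ if $(D,H|_D)$ is \cite[Th.~5.50]{KM98}.
\item[(C)] A log canonical surface germ whose reduced boundary has two branches is a toric germ with its toric boundary \cite[Th.~9.6]{K88}, \cite[Th.~4.15]{KM98}.
\item[(D)] A toric surface germ with a $\bQ$-Gorenstein smoothing has the form $(\xi\eta=\zeta^{\rho m})/\frac1m(1,-1,a)$, with $\gcd(a,m)=1$ and boundary $(\zeta=0)$. The index one cover of the total space is an equivariant smoothing of $\xi\eta=\zeta^{\rho m}$ \cite[\S3]{KSB88}. Hence the Milnor fiber has Euler number $\rho m/m=\rho$.
\item[(E)] A $\bQ$-Cartier Weil divisor on a terminal $3$-fold is Cartier wherever the canonical divisor is Cartier \cite[Lemma~5.1]{K88}.
\end{enumerate}

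In the divisorial case we put $\X^+=\Y$. Let $X^+$ be the special fiber of $\X^+$, and let $D^+\in|-K_{\X^+}|$ be the strict transform of $D_\Y$.

\begin{proposition}\label{toric}
The surface $X^+$ is toric with boundary $D^+|_{X^+}$, and $\rho=1$ at its torus fixed points. If $f$ is flipping, then $C^+$ is irreducible. If $f$ is divisorial, then $X_s\to Y_s$ is the blowup of one point, which lies on $D_\Y$.
\end{proposition}

\begin{proof}
The surface $Y$ is Cohen--Macaulay and smooth away from $Q$, hence normal. The curve $B=D_\Y\cap Y$ is a general hyperplane section of an $A_n$ singularity, so it is a node and $(D_\Y,B)$ is log canonical. By (B) and adjunction, $(Y,B)$ is log canonical. By (C) it is toric. In particular $Y$ is klt and $K_Y+B$ is Cartier.

Suppose that $f$ is flipping. Let $X^\nu$ be the normalization of $X^+$, and let $\Theta$ be the conductor, an effective integral divisor exceptional over $Y$. Since $K_{X^\nu}+\Theta$ is relatively ample, the negativity lemma shows that the pullback of $K_Y$ is $K_{X^\nu}+\Theta+A$, where $A$ has positive coefficients along all exceptional curves. As $Y$ is klt, $\Theta=0$. So the Cohen--Macaulay surface $X^+$ is normal, and its exceptional curves have negative discrepancies over $Y$. Their discrepancies over $(Y,B)$ are then negative integers, hence equal to $-1$. Thus they are toric divisors, and $X^+$ is toric. Its boundary is $D^+|_{X^+}$, because $K_{X^+}+D^+|_{X^+}$ is the pullback of $K_Y+B$.

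In both cases, summing over the torus fixed points of $X^+$ gives
$$\textstyle\sum_P\rho_P=\chi(X^+_s)=\chi(Y_s)\le1+b_2(Y_s).$$
If $f$ is flipping, then $b_2(Y_s)=1$. So there are exactly two fixed points, each with $\rho=1$. If $f$ is divisorial, then $X_s\to Y_s$ is a nontrivial composition of blowups. So it is a single blowup, $b_2(Y_s)=0$, and $\rho_Q=1$. The exceptional curve meets $D$, since $-K_{X_s}$ has degree one on it.
\end{proof}

\subsection{Normal form of the flip}

\begin{lemma}\label{morse}
Let $P\in X^+$ be a torus fixed point of index $m$, and let $\theta\in\cO_{\X^+,P}$ have divisor $mD^+$. Then there is an isomorphism over $\bA^1_t$
$$(P\in\X^+)\simeq(\xi\eta=\zeta^m+u(t))/\tfrac1m(1,-1,a)$$
such that $\theta=\zeta^m$ and $0\ne u\in t\,\bC\{t\}$.
\end{lemma}

\begin{proof}
On the index one cover $D^+$ is Cartier, so $\theta=\zeta^m$ for an eigenfunction $\zeta$. By (D) and Proposition~\ref{toric}, the cover is $\xi\eta=\zeta^m+th$ for suitable eigenfunctions $\xi,\eta$ and an invariant function $h$.

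Apply the Morse lemma in $\xi,\eta$, with parameters $\zeta,t$. Explicitly, translating the critical point to the origin gives an equation
$$A_1\xi^2+A_2\xi\eta+A_3\eta^2=\zeta^m+th_1(\zeta^m,t)$$
with $(A_1,A_2,A_3)\equiv(0,1,0)\bmod t$, and the left side factors by the quadratic formula. Both steps are equivariant. By Weierstrass preparation the right side is $\zeta^m+u(t)$ times an invariant unit, which we absorb in $\eta$. Finally, $u\neq0$ because $D_\Y$ is smooth away from $Q$.
\end{proof}

Suppose that $f$ is flipping. Let $P_1,P_2\in C^+$ be the fixed points and $m_1,m_2$ their indices. We order the coordinates of Lemma~\ref{morse} at $P_i$ so that $C^+$ is the $\xi$-axis, and we call $H_i=(\xi=0)$ a \emph{slice} at $P_i$. It meets $C^+$ only at $P_i$, so it is a divisor on the germ $\X^+$. The divisor $m_iH_i$ is Cartier of degree one on $C^+$. The divisor $D^+-a_iH_i$ is Cartier at $P_i$, where $a_i$ is the weight of $\zeta$.

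Since $R^1f^+_*\cO_{\X^+}=0$, a Cartier divisor of degree zero on $C^+$ is principal. So, after changing $a_2$ by a multiple of $m_2$, there are meromorphic functions $\varphi,\psi$ with
\begin{equation}\label{phipsi}
\dv\varphi=m_1H_1-m_2H_2,\qquad\dv\psi=D^+-a_1H_1-a_2H_2.
\end{equation}
Taking degrees gives
$$\delta=-a_1m_2-a_2m_1=m_1m_2\,K_{\X^+}\cdot C^+>0.$$
Thus $(a_1,m_1,a_2,m_2)$ is admissible, and it is the four-tuple we associate with $f$. It is unique up to renumbering the $P_i$ and adding multiples of $(m_1,-m_2)$ to $(a_1,a_2)$, which does not change $\kappa$. For any choice of slices we have
\begin{equation}\label{theta}
\dv(\psi^{m_1}\varphi^{a_1})=m_1D^++\delta H_2,\qquad\dv(\psi^{m_2}\varphi^{-a_2})=m_2D^++\delta H_1.
\end{equation}

\begin{lemma}\label{extend}
The restriction map $\cO_{\Y,Q}\to\cO_{H_1,P_1}$ is surjective.
\end{lemma}

\begin{proof}
It suffices to show that the image contains generators of the maximal ideal. This ideal is generated by $t$ and the nonconstant invariant monomials $\eta^b\zeta^c$. Put $n=m_1b+c$ and $k=(a_1n-b)/m_1$. On $X^+$ such a monomial equals $\zeta^n\xi^{-b}$, which is a unit multiple of $\psi^n\varphi^k$ near $P_1$.

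The divisor of $\psi^n\varphi^k$ has the form $nD^+-bH_1+lH_2$. It has degree zero and $D^+\cdot C^+<0$, so $l\ge0$. Hence $\psi^n\varphi^k|_{X^+}$ is regular away from $H_1$, and we have just seen that it is regular near $P_1$. It therefore belongs to $\cO_{Y,Q}$ and lifts to $\cO_{\Y,Q}$.
\end{proof}

\begin{proposition}\label{normalform}
For some $\alpha\in\bZ^2_{>0}$, the morphism $\X^+\to\Y$ is the germ over $0$ of $\bX^+_\alpha\to\bY_\alpha$, and $D^+=(z=0)$. If $f$ is divisorial, then $m_2=0$, and over $t\ne0$ the morphism $f$ is the blowup of $\zeta_1=\xi_1^\delta+t^{\alpha_2}=0$.
\end{proposition}

\begin{proof}
It is enough to prove this with arbitrary nonzero $u_i\in t\,\bC\{t\}$ in place of $t^{\alpha_i}$. Indeed, unit factors of the $u_i$ are removed from \eqref{W} by rescaling $x_1,x_2,y_1,y_2$.

Suppose that $f$ is divisorial. Lemma~\ref{morse} at $Q$ provides $a_1$, $m_1$, and $u_1$, and we associate with $f$ the four-tuple $(a_1,m_1,-1,0)$. By Proposition~\ref{toric}, the blown up curve is a section of $t$ through $Q$ contained in $(\zeta=0)$. Let $u_2(t)$ be the restriction of $-\xi^{m_1}$ to it. This is nonzero, because $\xi\eta=u_1(t)$ on the section. The claim follows.

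Suppose that $f$ is flipping. We construct slices $H_i$, functions $\theta_i$, and series $u_i(t)$ such that
\begin{equation}\label{goal}
\dv\theta_i=m_iD^++\delta H_{3-i},\qquad\theta_i+u_i(t)=0\ \text{ on }H_i.
\end{equation}
Start with any slice $H_2'$ at $P_2$. By \eqref{theta} there is a function $\theta$ with divisor $m_1D^++\delta H_2'$. Lemma~\ref{morse} at $P_1$ gives a slice $H_1$ on which $\theta+u_1(t)=0$. Next choose $\theta_2$ with divisor $m_2D^++\delta H_1$. Lemma~\ref{morse} at $P_2$ gives $H_2$ and $u_2$. Finally choose $\theta_1$ with divisor $m_1D^++\delta H_2$. The ratio $\theta/\theta_1$ is a unit at $P_1$. By Lemma~\ref{extend} we can multiply $\theta_1$ by a global unit so that $\theta_1=\theta$ on $H_1$. This proves \eqref{goal}.

Units of $\cO_{\Y,Q}$ have logarithms, and the exponents in \eqref{theta} have determinant $\delta\ne0$. So we can choose $\varphi,\psi$ in \eqref{phipsi} with $\theta_1=\psi^{m_1}\varphi^{a_1}$ and $\theta_2=\psi^{m_2}\varphi^{-a_2}$. Put
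$$\xi_1=\varphi^{1/m_1},\quad\xi_2=\varphi^{-1/m_2},\quad\zeta_i=\psi\xi_i^{a_i},\quad\eta_i=(\theta_i+u_i)/\xi_i.$$
Then $\zeta_i^{m_i}=\theta_i$. By \eqref{goal}, the functions $\xi_i,\eta_i,\zeta_i$ are regular on the normal $\mu_{m_i}$-cover of $\X^+\setminus H_{3-i}$ defined by $\xi_i$. They give morphisms $\X^+\setminus H_{3-i}\to U_i$, which glue to a morphism from $\X^+$ to the pullback of $\bX^+$ by $(u_1(t),u_2(t))$.

This morphism takes $C^+$ bijectively to the exceptional curve, because $\varphi|_{C^+}$ has degree one. It is a local isomorphism along $C^+\setminus\{P_1,P_2\}$, where $\varphi,\psi,t$ give local coordinates. It is also a local isomorphism at $P_i$, because modulo $t$ the functions $\xi_i,\eta_i,\zeta_i$ are unit multiples of the coordinates of Lemma~\ref{morse}. So it is an isomorphism of germs. The contractions agree as well, since their targets are normal by Lemma~\ref{basic}.
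\end{proof}

\subsection{The anticanonical algebra}

Let
$$R=H^0(W^\circ_\alpha,\cO)=\textstyle\bigoplus_{\chi\in\Lambda}R_\chi,$$
and let $V$ be the quotient by $\Gamma$ of the open set
$$(x_1x_2z\ne0)\ \cup\ (t\neq0,\ (y_2,z)\ne(0,0))\ \subset\ W^\circ_\alpha.$$
The action on this set is free, and its complement has codimension at least two. If $m_2>0$, then $V$ is the complement of the curve $(z=t=0)$ in $\bY_\alpha$. If $m_2=0$, then by \eqref{blowup} it is the blowup of that complement along $\zeta_1=\xi_1^\delta+t^{\alpha_2}=0$.

In both cases Proposition~\ref{normalform} identifies the part of $V$ over $\Y$ with the complement of a curve in $\X$. Under this identification $(z=0)$ is the strict transform of $D_\Y$, which is $D$. Let $H\subset\X$ be the divisor $(x_1=0)$. For $k\in\bZ$ and $n\geq0$, division by $x_1^kz^n$ gives
\begin{equation}\label{sections}
R_{ke_1+n\kappa}\otimes_{\cO(\bY_\alpha)}\cO_{\Y,Q}=H^0(\X,\cO(kH+nD)).
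\end{equation}
Indeed, both sides are defined by the same order conditions along the divisors of $\Y$ and, in the divisorial case, along the blown up curve. Such conditions commute with analytification. Since $D$ is $f$-ample, we conclude that
\begin{equation}\label{proj}
f\ \text{ is the germ over $0$ of }\ \Proj\textstyle\bigoplus_{n\ge0}R_{n\kappa}\to\bY_\alpha.
\end{equation}

\begin{proposition}\label{inequality}
We have $q(\alpha)=\alpha_1^2-\delta\alpha_1\alpha_2+\alpha_2^2>0$.
\end{proposition}

\begin{proof}
The divisor $H$ is $\bQ$-Cartier, because $\delta H+m_2D=\dv(z^{m_2}x_1^\delta)$. By (E) it is Cartier on $\X\setminus D$. For large divisible $n$ the sheaves $\cO(\pm H+nD)$ are globally generated, so the products of their sections have no common zero outside $D$. By the Nullstellensatz, these products generate an ideal of $\bigoplus_n H^0(\X,\cO(nD))$ which contains a power of $z$. The analytic local ring is faithfully flat over the algebraic one, so \eqref{sections} gives an identity in $R$
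\begin{equation}\label{unit}
\textstyle\sum_kG_kG_k'=\varepsilon z^N,\qquad\varepsilon\in\cO(\bY_\alpha),\quad\varepsilon(0)\ne0,
\end{equation}
where $G_k$ and $G'_k$ have characters $e_1$ and $-e_1$ modulo $\kappa$.

Suppose that $q(\alpha)\le0$. Then $\delta\ge2$, so $e_1\notin\bZ\kappa$. Put $\beta_1=\delta\alpha_1-\alpha_2$ and $\beta_2=\delta\alpha_2-\alpha_1$. We have
$$\alpha_{3-i}\beta_i=\alpha_i^2-q(\alpha)>0,\qquad\beta_1\beta_2-\alpha_1\alpha_2=-\delta q(\alpha)\ge0.$$
Give $x_1,x_2,y_1,y_2,z,t$ the weights $\alpha_2,\alpha_1,\beta_1,\beta_2,0,\delta$. The equations of $W_\alpha$ are homogeneous, so this grades each $R_\chi$. The right side of \eqref{unit} has the nonzero component $\varepsilon(0)z^N$ of weight zero. So there is a nonzero homogeneous $G\in R$ of weight $\le0$ whose character is $\pm e_1$ modulo $\kappa$.

Expand $G$ in $\bC[x_1^{\pm1},x_2^{\pm1},z,t]$. The exponents $(k_1,k_2)$ of $x_1,x_2$ in any term satisfy
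\begin{equation}\label{halfplane}
\alpha_2k_1+\alpha_1k_2\le0.
\end{equation}
Let $-n_i$ be the least value of $k_i$. As $G$ is regular where $x_2\neq0$, it is a polynomial in $x_1,x_2^{\pm1},z,t$ and $y_1=(z^{m_1}x_2^\delta+t^{\alpha_1})/x_1$. If $n_1>0$, the coefficient of $x_1^{-n_1}$ is therefore divisible by $(z^{m_1}x_2^\delta+t^{\alpha_1})^{n_1}$. Hence there is a term with
\begin{equation}\label{term}
k_1=-n_1,\qquad k_2\ge\delta n_1-n_2.
\end{equation}
This is also true, trivially, if $n_1\le0$. By \eqref{halfplane} and symmetry,
\begin{equation}\label{two}
\beta_1n_1\le\alpha_1n_2,\qquad\beta_2n_2\le\alpha_2n_1.
\end{equation}

If $n_1,n_2\le0$, then \eqref{halfplane} gives $G\in\bC[z,t]$. Its character then lies in $\bZ\kappa$, a contradiction. Otherwise \eqref{two} shows that $n_1,n_2>0$ and $\beta_1\beta_2\le\alpha_1\alpha_2$, so $q(\alpha)=0$. Then $\delta^2-4$ is a square, so $\delta=2$, $\alpha_1=\alpha_2$, and $n_1=n_2$. By \eqref{halfplane}, the term \eqref{term} has exponents $(-n_1,n_1)$. But $e_1=e_2$ in the group $\Lambda/\bZ\kappa$ of order two, so the character of $G$ again lies in $\bZ\kappa$. This contradiction proves the proposition.
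\end{proof}

\section{Construction of the universal family}\label{s3}

For an affine variety $S$ over $\bA^2$ put
$$\bU(S)=\Proj\textstyle\bigoplus_{n\ge0}H^0(W^\circ_S,\cO)_{n\kappa}\ \longrightarrow\ \bY_S.$$
This is local on $S$, so it defines $\pi\colon\bU=\bU(M)\to\bY_M$. By \eqref{proj}, the same construction over a line gives $\X$. The point is to show that it commutes with base change from $M$. For this we rewrite $W^\circ$ over each toric chart of $M$.

The definition is symmetric in the indices $1$ and $2$. In \S\ref{cluster} and \S\ref{family} we allow either $m_1$ or $m_2$ to vanish, and then it suffices to treat the cones $\langle v_k,v_{k+1}\rangle$.

\subsection{Cluster variables}\label{cluster}

Define monomials $u_i$ and integers $d_i$ by
$$u_{i-1}u_{i+1}=u_i^\delta\quad(i\ge2),$$
$$d_2=-m_2,\qquad d_3=m_1,\qquad d_{i-1}+d_{i+1}=\delta d_i\quad(i\ge3).$$
Put $(F_0,F_1,F_2,F_3)=(y_1,x_2,x_1,y_2)$, and define rational functions $F_i$ on $W$ by
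\begin{equation}\label{exchange}
F_{i-1}F_{i+1}=b_iF_i^\delta+c_i,\qquad
(b_i,c_i)=\begin{cases}(z^{m_i},u_i)&i=1,2,\\(1,z^{d_i}u_i)&i\ge3.\end{cases}
\end{equation}
For $i=1,2$ these are the equations \eqref{W}. The definitions give
\begin{equation}\label{coeff}
b_{i-1}b_{i+1}c_i^\delta=c_{i-1}c_{i+1}\qquad(i\ge2).
\end{equation}
Consequently, if two consecutive relations \eqref{exchange} are homogeneous for some grading, then all of them are. In particular, the $F_i$ are $\Gamma$-eigenfunctions, and $\deg F_i=d_i$ for $i\ge2$.

Fix $j\ge3$, with $j=3$ if $\delta=1$. Then $d_j\ge0$ and $d_{j+1}>0$, and $d_j=0$ only if $j=3$ and $m_1=0$. Let $M_j\subset M$ be the chart of the cone $\langle v_{j-2},v_{j-1}\rangle$. Write $v_k=(h_k,h_{k-1})$, where $h_{-1}=-1$, $h_0=0$, and $h_{k+1}=\delta h_k-h_{k-1}$. The order of $u_i$ along the ray $v_k$ is $h_{k+1-i}$. Hence $M_j=\bA^2$ has coordinates
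$$\tu_1=u_j^{-1},\qquad\tu_2=u_{j-1},$$
and $u_1,\dots,u_{j-1}$ are regular on $M_j$ and vanish at its origin.

Put $(\tx_1,\tx_2,\ty_1,\ty_2)=(F_{j+1}/u_j,\,F_j,\,F_{j-1},\,F_{j+2}/u_{j+1})$. The relations \eqref{exchange} for $i=j,j+1$ become
\begin{equation}\label{chart}
\tx_1\ty_1=z^{d_j}+\tu_1\tx_2^\delta,\qquad\tx_2\ty_2=z^{d_{j+1}}+\tu_2\tx_1^\delta.
\end{equation}
Let $\tW\subset\bA^5\times M_j$ be defined by \eqref{chart}, and let $\tW^\circ=\tW\setminus(\tx_1=\tx_2=0)$. As in Lemma~\ref{basic}, $\tW^\circ\to M_j$ is flat with normal irreducible fibers. Let $T\subset M$ be the open torus.

\begin{lemma}\label{codim}
Let $S\to M_j$ be a morphism from a smooth irreducible variety whose image meets $T$. Then $W^\circ_S$ and $\tW^\circ_S$ are equivariantly isomorphic in codimension one. Being normal, they have the same regular functions.
\end{lemma}

\begin{proof}
For $i\ge2$ we have
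$$c_{i-1}F_{i+2}=b_{i+1}F_{i-2}F_{i+1}^\delta-b_{i-1}b_{i+1}\frac{(b_iF_i^\delta+c_i)^\delta-c_i^\delta}{F_i}.$$
To check this, multiply by $F_i$ and use \eqref{exchange} and \eqref{coeff}. The fraction is a polynomial in $F_i$, and the same identity holds with the indices reflected about $i$. So any four consecutive $F_i$ generate the same algebra over $\bC[z^{\pm1},u_1^{\pm1},u_2^{\pm1}]$. Thus $W^\circ$ and $\tW^\circ$ are isomorphic over $T$ away from $z=0$.

The prime divisors of $W^\circ_S$ and $\tW^\circ_S$ not covered by this are the preimages of prime divisors of $S$ and the components of $(z=0)$ which dominate $S$. Over a point of $T$, the loci $z=x_1x_2=0$ and $z=\tx_1\tx_2=0$ are at most curves in the $3$-dimensional fibers. So all these divisors meet the open sets $x_1x_2\ne0$ and $\tx_1\tx_2\ne0$ respectively, each of which is $\bG_m^2\times\bA^1_z\times S$.

The birational map between these two open sets is the composition of the substitutions $(F_{i-1},F_i)\mapsto(F_i,F_{i+1})$ for $2\le i<j$, followed by $(\ty_1,\tx_2)\mapsto(\tx_2,\tx_1)$. Each substitution preserves $z$ and is an isomorphism where the right side of the corresponding relation is nonzero. That right side is regular over $M_j$. It does not vanish identically on any fiber, nor on the divisor $z=0$ in a fiber over $T$. So the composition and its inverse are local isomorphisms at the generic points of the remaining divisors.
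\end{proof}

\subsection{The family of $K$-negative surfaces}\label{family}

\begin{proposition}\label{universal}
The family $\bU\to M$ is flat, its fibers are irreducible surfaces, and $\pi$ is projective and birational. For affine $S\to M_j$ as in Lemma~\ref{codim}, we have $\bU(S)=\bU\times_MS$.
\end{proposition}

\begin{proof}
The morphism $\pi$ is an isomorphism on the dense open set $x_1x_2z\ne0$. For the other claims we work over $M_j$, where Lemma~\ref{codim} lets us replace $W^\circ$ by $\tW^\circ$.

Suppose that $d_j=0$. Then $\tW^\circ=\tW$ is affine, and $\bU(S)$ is a geometric invariant theory quotient of $\tW_S$. So it is flat with irreducible fibers and commutes with base change. It is projective over the spectrum of the invariants. This spectrum is $\bY_S$, because in this case $\bY$ is the quotient of an open subset of $W^\circ$.

Now suppose that $d_j>0$. Then $\tx_1$ and $\tx_2$ have positive degrees. So $Z=\tW^\circ/\Gamma$ is a flat family of irreducible surfaces over $M_j$, covered by the affine charts $\tx_i\ne0$. Suitable powers of $\tx_1$ and $\tx_2$ have the same character $l\kappa$, with $l>0$, and define a morphism $\lambda\colon Z\to\bP^1$. Lemma~\ref{codim} gives a morphism $Z\to\bY_{M_j}$. We claim that
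$$Z\to\bP^1\times\bY_{M_j}\quad\text{is finite.}$$
Granting this, $Z_S$ is projective over $\bY_S$ and $\lambda^*\cO(1)$ is ample. The sections of $\lambda^*\cO(n)$ are the functions on $\tW^\circ_S$ of character $nl\kappa$. Hence $Z_S=\bU(S)$ for all our $S$, including $S=M_j$, and the proposition follows.

To prove the claim, give $\tx_1,\tx_2$ weight $0$ and $z$ weight $1$. Give $\ty_1,\tu_1$ weight $d_j$ and $\ty_2,\tu_2$ weight $d_{j+1}$. The coordinate ring of each chart of $Z$ becomes nonnegatively graded, and its part of weight zero is finite over the corresponding chart of $\bP^1$. Consider the four functions
$$\tu_1,\qquad\tu_2,\qquad w_1=x_1^{m_1}y_2^{m_2},\qquad w_2=x_2^{m_2}y_1^{m_1}$$
on $\bY_{M_j}$. They are homogeneous, by the remark after \eqref{coeff}. Their weights are positive, since a function of weight zero on $Z$ is constant. By the graded Nakayama lemma, it suffices to show that their common zeros satisfy $\ty_1=\ty_2=z=0$.

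The fiber of $\tW^\circ$ over $\tu_1=\tu_2=0$ is toric. On it $c_i=0$ for $i<j$, so $F_0,\dots,F_j$ are Laurent monomials in $\tx_1,\tx_2,z$. The complement of $(\ty_1=\ty_2=z=0)$ in this fiber consists of the open orbit, where $w_1\neq0$, and the two orbits
$$L_i=(z=\tx_i=0,\ \ty_i\ne0),\qquad i=1,2,$$
of codimension one. Along each of them $\ord z=1$.

Along $L_1$ we have $\ord F_j=\ord F_{j-1}=0$. By \eqref{exchange}, $\ord F_i=0$ for $2\le i\le j$. So $w_1=F_2^{m_1}F_3^{m_2}$ has no zeros on $L_1$.

Along $L_2$ we have $\ord F_j=d_{j+1}$ and $\ord F_{j-1}=d_j$. By \eqref{exchange}, $\ord F_i=d_{i+1}$ for $2\le i\le j$, and then
$$\ord F_1=m_2+\delta d_3-d_4=0,\qquad\ord F_0=m_1-d_3=0.$$
So $w_2=F_1^{m_2}F_0^{m_1}$ has no zeros on $L_2$. This proves the claim.
\end{proof}

\subsection{Universality}

\begin{proof}[Proof of Theorem~\ref{main}]
The families and morphisms are provided by \S\ref{model} and Proposition~\ref{universal}. Given $f$, take its four-tuple and the vector $\alpha$ of Proposition~\ref{normalform}.

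We claim that $\alpha$ lies in the support of $\Sigma$. For $\delta=1$ the support is the whole quadrant. For $\delta\ge2$, induction gives $q(v_k)=1$, $\det(v_k,v_{k+1})=1$, and $h_k>h_{k-1}$. So the slopes of the $v_k$ increase to the smaller root of $q(1,x)$. Hence the support consists of the origin and the points of the quadrant with $q>0$, and the claim follows from Proposition~\ref{inequality}.

The one-parameter subgroup $t\mapsto(t^{\alpha_1},t^{\alpha_2})$ therefore extends to a morphism $g$ from $\bA^1_t$ to a toric chart of $M$, and $p(g(0))=0$. By Proposition~\ref{universal}, the pullback of $\pi$ by $g$ is $\Proj\bigoplus_nR_{n\kappa}\to\bY_\alpha$. By \eqref{proj}, its germ over $0$ is $f$. In the flipping case, $f^+$ is the pullback of $\pi^+$ by $p\circ g$, by Proposition~\ref{normalform}.
\end{proof}

\begin{remark}\label{fibers}
The proof also identifies $D$ and $D^+$ with the pullbacks of $(z=0)$. Moreover, the description of $X$ from which \cite{HTU17} starts can now be read off.

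By induction on $j$, the characters $\chi_j,\chi_{j+1}$ of $F_j,F_{j+1}$ generate $\Lambda$ with the single relation $d_{j+1}\chi_j=d_j\chi_{j+1}$, and each of them generates $\Lambda/\bZ\kappa$. So for $d_j>0$ the two charts of $\bU$ over $M_j$ are
$$(\xi\eta=\zeta^d+\tu)/\tfrac1d(1,-1,a),\qquad(d,\tu)=(d_j,\tu_1),\ (d_{j+1},\tu_2),$$
for some $a$ prime to $d$. Thus $X$ is normal. If $\alpha$ is interior to $\langle v_{j-2},v_{j-1}\rangle$, then $X$ has Wahl singularities $\frac1{d^2}(1,da-1)$ of indices $d_j$ and $d_{j+1}$, where index one means a smooth point. If $\alpha$ lies on the ray $v_{j-1}$, only the second one remains. This is the degeneration of $k1A$ to $k2A$ found in \cite{HTU17}.
\end{remark}

\end{document}
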